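\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sN{{\mathfrak N}}
\def\cH{{\mathcal H}} \def\cE{{\mathcal E}} \def\cF{{\mathcal F}}
\def\cX{{\mathcal X}} \def\cP{{\mathcal P}} \def\cW{{\mathcal W}}
\def\cN{{\mathcal N}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\wh{\widehat} \def\eps{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sfl}{sf}
\def\sess{\sigma_{\rm ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

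\title[Selfadjoint extensions with several gaps]{Selfadjoint extensions with several gaps:\\ a criterion for two gaps and universality for three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B25, 47A20; Secondary 30E20, 47B50, 03D35}
\keywords{Symmetric operator, spectral gap, selfadjoint extension, Weyl function, Nevanlinna function, negative squares, spectral flow, undecidability}

\begin{document}

\begin{abstract}
By a theorem of M.G.~Kre\u{\i}n, a gap of a symmetric operator is preserved by some selfadjoint extension. The corresponding problem for several gaps is shown to change its nature between two and three gaps. For two gaps and finite deficiency indices the least number of eigenvalues of an extension in the gaps is computed from the inertia of one Hermitian pencil. For arbitrary deficiency indices a spectral flow criterion decides whether two closed intervals can be kept in the resolvent set. For any three separated gaps the problem is universal: the gap preserving extensions can encode the contractive solutions of any finite system of noncommutative polynomial equations. Their existence is NP-hard to decide for operators with a rational Weyl function, and undecidable for infinite orthogonal multiples of such operators.
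\end{abstract}

\maketitle

\section{Introduction}
In 1947 M.G.~Kre\u{\i}n \cite{K47} proved that a gap of a symmetric operator $S$ can always be preserved: if
\[
 \|(S-c)f\|\ge r\|f\|,\quad f\in\dom S,
\]
then $S$ has a selfadjoint extension without spectrum in the \emph{gap} $(c-r,c+r)$. He also showed that these extensions form an operator interval. For two gaps the statement is false. The selfadjoint realizations of $-i\,d/dx$ on $(0,2\pi)$ have the spectra $\theta+\dZ$, so that $(0,1)$ and $(3/2,5/2)$ are gaps of the minimal operator which no realization preserves simultaneously. This leaves the following question, called \emph{Kre\u{\i}n's problem} below: when does a symmetric operator with gaps $\Delta_1,\dots,\Delta_m$ have a selfadjoint extension, in the same space, which preserves all of them?

Operators with several gaps were studied by V.A.~Derkach and M.M.~Malamud \cite{DM91}. They described the boundary conditions $\Theta$ which produce given numbers of eigenvalues in the gaps by means of the values of the Weyl function $M$ at the endpoints. For this purpose they introduced classes of Nevanlinna functions whose product with $(z-b)/(z-a)$ has finitely many negative squares. S.~Hassi and H.L.~Wietsma \cite{HW} extended these classes, in the scalar case, to
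\[
 \cN_\kappa^{\tilde\kappa}(r)=\{\,Q\in\cN_\kappa:\ rQ\in\cN_{\tilde\kappa}\,\}
\]
with an arbitrary symmetric rational function $r$. They showed that $Q\in\cN_0$ belongs to one of the classes $\cN_0^{\tilde\kappa}(r)$ precisely when its spectrum in the intervals where $r<0$ consists of finitely many poles. These results test a given function or extension. Kre\u{\i}n's problem asks whether one of the functions $(\Theta-M)^{-1}$ passes the test in all gaps at once. In the description of \cite{DM91} this is the compatibility of $m$ conditions on the unknown $\Theta$. For defect one it means that $m$ arcs of a circle intersect, but for higher defect no criterion free of $\Theta$ seems to be known. The inverse spectral theory for several gaps in \cite{ABMN,BMN} takes the existence of a gap preserving extension as a hypothesis.

The aim of this paper is to solve the problem for two gaps and to show that for three gaps it is as hard as solving arbitrary operator equations. With a gap $\Delta_j=(a_j,b_j)$ of a densely defined $S$ associate
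\[
 G_j[f]=\inf_{g\in\dom S}\frac{\RE\big((S^*-a_j)(f+g),(S^*-b_j)(f+g)\big)}{b_j-a_j},
 \quad f\in\dom S^*/\dom S.
\]
Let $\pi(t)$ be the largest dimension of a subspace on which $(1-t)G_1+tG_2\ge0$. If the deficiency indices are $(n,n)$, $n<\infty$, and the two gaps are disjoint, then
\begin{equation}\label{main}
 \min_{A=A^*\supset S}\dim\ran E_A(\Delta_1\cup\Delta_2)=n-\min_{0<t<1}\pi(t),
\end{equation}
and the unavoidable eigenvalues can be distributed between the gaps at will (Theorem~\ref{finite}). The function $\pi$ also decides whether the gaps can be preserved in a larger space (Theorem~\ref{exit}). For arbitrary deficiency indices a spectral flow condition on the same pencil is necessary and sufficient for an extension which has both closed intervals in its resolvent set (Theorem~\ref{infinite}). For $n=\infty$ the borderline case, where spectrum is allowed at the endpoints, is not decided here.

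For three gaps the picture is completely different. Given three intervals with disjoint closures and a finite system of noncommutative polynomial equations, there is an operator $S$ with finite deficiency indices such that, for every Hilbert space $\cX$, the gap preserving extensions of $S\otimes I_\cX$ are parametrized by the solutions of the system in contractions on $\cX$ (Theorem~\ref{universal}). Thus Kre\u{\i}n's operator interval can be replaced by any compact real algebraic set, and no algorithm decides whether $S\otimes I_{\ell^2}$ has a gap preserving extension (Corollaries~\ref{shapes} and~\ref{undec}).

The method for two gaps is to find first a subspace on which both forms $G_j$ are positive, ignoring selfadjointness, and then to turn it into a selfadjoint boundary condition. In finite dimensions the first step is a max-min principle of M.~Karow \cite{Karow}; see \cite{BNY} for related variational principles. The proof given here works also in infinite dimensions. It is akin to the use of Riccati equations for higher rank numerical ranges in \cite{Woer}. The question whether two order intervals of matrices meet, a convex relative of the two gap problem, was treated in \cite{WPF}. For three gaps the equations are encoded by invariant subspaces, in the spirit of the universality of quiver Grassmannians \cite{Rein}, and then converted into interpolation data for a Nevanlinna function.

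The paper is organized as follows. Section~\ref{sec2} fixes the notation and attaches a boundary form to each gap. Common positive subspaces of two Hermitian forms are studied in Section~\ref{sec3}. Section~\ref{sec4} contains the results for two gaps and Section~\ref{sec5} those for three gaps.

\section{Preliminary results}\label{sec2}
Hilbert spaces are complex and separable, subspaces are closed, and invertible means boundedly invertible.

\subsection{Hermitian forms}
A bounded selfadjoint operator $K$ is identified with the form $K[x]=(Kx,x)$. The numbers of its positive and negative squares on a subspace $N$ are denoted by $\nu_\pm(K|N)$, or by $\nu_\pm(K)$ for the whole space. The subspace $N$ is called \emph{$K$-positive} if $K[x]\ge\delta\|x\|^2$ on $N$ for some $\delta>0$.

Let $K$ be invertible and let $P$ be its spectral projection for $(0,\infty)$. The following facts are standard; see \cite[Chapter~1]{AI}. If $K\ge0$ on $N$, then $P$ is bounded below on $N$. Such an $N$ is maximal nonnegative if and only if $PN=\ran P$, and if and only if $K\le0$ on $(KN)^\perp$. A $K$-positive subspace with this property is called \emph{maximal $K$-positive}. It is complementary to every maximal nonpositive subspace.

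The next lemma is the classical inertia theorem; cf. \cite[Chapter~I]{DK}.

\begin{lemma}\label{inertia}
Let $R$ be selfadjoint and invertible, and let $X$ be bounded with $\RE X\ge\eps>0$. Then $R^{-1}X$ has no spectrum on the imaginary axis, and its Riesz subspace for the right half-plane is maximal $R$-positive.
\end{lemma}
\begin{proof}
For $s\in\dR$ the operator $X-isR$ has real part at least $\eps$ and is therefore invertible. With $Z=R^{-1}X$ one has $\frac{d}{ds}R[e^{sZ}x]\ge2\eps\|e^{sZ}x\|^2$. For $x$ in the stated subspace, integration over $(-\infty,0]$ gives $R[x]\ge\eps\|x\|^2/\|Z\|$. In the same way the complementary Riesz subspace is $(-R)$-positive, which gives maximality.
\end{proof}

\subsection{Boundary triplets and Weyl functions}\label{sec22}
For the facts in this subsection see \cite{BHS,DM95}. Operators are identified with their graphs, and extensions of nondensely defined operators may be linear relations. On the square of a Hilbert space put
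\[
 \omega(\{f,f'\},\{g,g'\})=(f',g)-(f,g').
\]
Let $S$ be a closed symmetric relation in $\sH$ with deficiency indices $(n,n)$, $n\le\infty$. A \emph{boundary triplet} consists of a Hilbert space $\cH$ of dimension $n$ and a bounded surjection $\Gamma=(\Gamma_0,\Gamma_1):S^*\to\cH^2$ which preserves $\omega$; its kernel is $S$. The map $\Theta\mapsto A_\Theta=\Gamma^{-1}\Theta$ is a bijection from the selfadjoint relations in $\cH$ onto the selfadjoint extensions of $S$, and a homeomorphism for the norm resolvent topologies. With $A_0=\ker\Gamma_0$ and $\wh\sN_\lambda=\{\{u,\lambda u\}\in S^*\}$, the \emph{Weyl function} is defined by $\gr M(\lambda)=\Gamma\wh\sN_\lambda$, $\lambda\in\rho(A_0)$.

Every $n\times n$ Nevanlinna function $M$, $n<\infty$, with invertible $\IM M(i)$ is the Weyl function of a simple symmetric operator $S$. In this realization $\rho(A_0)$ is the domain of holomorphy of $M$, and an isolated pole is an eigenvalue of $A_0$ whose multiplicity is the rank of the residue. The space $\sH$ is finite-dimensional if $M$ is rational. The operator $S$ is densely defined if $M(iy)/y\to0$ and $y\IM(M(iy)h,h)\to\infty$ as $y\to\infty$ for all $h\ne0$.

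Let $L^-,L^+$ be selfadjoint relations in $\cH$ with $L^-\dotplus L^+=\cH^2$. Their \emph{gap form} is defined by
\[
 G[u+v]=\RE\omega(u,v),\quad u\in L^-,\ v\in L^+.
\]
An invertible $\omega$-preserving map of $\cH^2$ carries the pair $L^-,L^+$ to $\{0\}\times\cH$, $\cH\times\{0\}$, whose gap form is $\RE(x,y)$. Hence $G$ is invertible, $\nu_\pm(G)=n$, and $L^+$ is maximal nonpositive. If $L^\pm=\gr M^\pm$ with bounded $M^\pm$, then $M^+-M^-$ is invertible and
\begin{equation}\label{Gweyl}
 G[\{x,y\}]=\RE\big((M^+-M^-)^{-1}(y-M^+x),\,y-M^-x\big).
\end{equation}

\subsection{Gaps and their boundary forms}
For $\Delta=(a,b)=(c-r,c+r)$ and $\wh f=\{f,f'\}\in\sH^2$ define
\[
 q_\Delta[\wh f\,]=\frac{\RE(f'-af,f'-bf)}{b-a}=\frac{\|f'-cf\|^2}{2r}-\frac{r\|f\|^2}{2}.
\]
Then $\Delta$ is a gap of $S$ if $q_\Delta\ge0$ on $S$. It is called a \emph{strict gap} if $S$ is $q_\Delta$-positive or, equivalently, if $\overline\Delta$ lies in a larger gap. Only bounded gaps are considered; half-lines are reduced to them by passing to $(S-\lambda_0)^{-1}$ with a real $\lambda_0$ outside the closures of the gaps. For a selfadjoint relation $A$ the spectral theorem gives
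\[
 k_\Delta(A):=\dim\ran E_A(\Delta)=\nu_-(q_\Delta|A).
\]
Moreover, $\overline\Delta\subset\rho(A)$ if and only if $A$ is $q_\Delta$-positive.

The \emph{boundary form} of a gap $\Delta$ is the function on $\cH^2$ given by
\[
 G_\Delta[\Gamma\wh f\,]=\inf_{\wh g\in S}q_\Delta[\wh f+\wh g]\in[-\infty,\infty),\quad \wh f\in S^*.
\]
If $\Delta'\subsetneq\Delta$ are concentric gaps, then $q_{\Delta'}-q_\Delta$ is uniformly positive on $\sH^2$. Hence for some $\delta>0$
\begin{equation}\label{mono}
 G_{\Delta'}[v]\ge G_\Delta[v]+\delta\|v\|^2,\quad v\in\cH^2.
\end{equation}
Let $\Delta^\eps$, $0<\eps<1$, be the concentric interval of radius $(1-\eps)r$; it is a strict gap. Interchanging two infima shows that $G_{\Delta^\eps}$ decreases pointwise to $G_\Delta$ as $\eps\downarrow0$.

\begin{lemma}\label{gapform}
Let $\Delta=(a,b)$ be a strict gap of $S$. Then $L^-=\Gamma\wh\sN_a$ and $L^+=\Gamma\wh\sN_b$ are complementary selfadjoint relations and $G_\Delta$ is their gap form. A subspace $N\subset\cH^2$ is $G_\Delta$-positive if and only if $\Gamma^{-1}N$ is $q_\Delta$-positive, and
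\begin{equation}\label{count}
 k_\Delta(A_\Theta)=\nu_-(G_\Delta|\Theta).
\end{equation}
\end{lemma}
\begin{proof}
Every $\wh f\in\sH^2$ is uniquely the sum of $\wh u=\{u,au\}$ and $\wh v=\{v,bv\}$. For $\wh g=\{g,g'\}$ one has
\[
 2q_\Delta(\wh f,\wh g)=(v,g'-bg)-(u,g'-ag),\quad
 -\omega(\wh f,\wh g)=(v,g'-bg)+(u,g'-ag).
\]
Hence the $q_\Delta$-orthogonal companion of $S$ in $S^*$ is $\wh\sN_a\dotplus\wh\sN_b$. Furthermore,
\begin{equation}\label{quv}
 q_\Delta[\wh u+\wh v]=(a-b)\RE(u,v)=\RE\omega(\wh u,\wh v).
\end{equation}
So far the gap condition has not been used. Since $S$ is $q_\Delta$-positive, there is a $q_\Delta$-orthogonal decomposition $S^*=S\dotplus(\wh\sN_a\dotplus\wh\sN_b)$, and the infimum defining $G_\Delta$ is attained on the second summand. The subspaces $L^\pm$ are $\omega$-neutral and complementary, hence selfadjoint. All assertions follow.
\end{proof}

In particular, if $a,b\in\rho(A_0)$, then $G_\Delta$ is given by \eqref{Gweyl} with $M^-=M(a)$ and $M^+=M(b)$. The following converse will be needed in Section~\ref{sec5}.

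\begin{lemma}\label{converse}
Let $n<\infty$ and $a,b\in\rho(A_0)$. If $M(b)-M(a)$ is invertible and has exactly $k_\Delta(A_0)$ negative eigenvalues, then $\Delta=(a,b)$ is a strict gap of $S$.
\end{lemma}
\begin{proof}
For $h\in\cH$ let $\wh u_h\in\wh\sN_a$ and $\wh v_h\in\wh\sN_b$ satisfy $\Gamma_0\wh u_h=\Gamma_0\wh v_h=h$. Then $A_0=S\dotplus\{\wh v_h-\wh u_h:h\in\cH\}$. This sum is $q_\Delta$-orthogonal, and $q_\Delta[\wh v_h-\wh u_h]=(M(b)-M(a))[h]$ by \eqref{quv}. Since $a,b\in\rho(A_0)$, the form $q_\Delta$ is invertible on $A_0$. All of its negative squares lie in the second summand, so $S$ is $q_\Delta$-positive.
\end{proof}

\section{Common positive subspaces of two Hermitian forms}\label{sec3}
In this section $K_0,K_1$ are bounded selfadjoint operators, $K_t=(1-t)K_0+tK_1$, and $E_t$ is the spectral measure of $K_t$. A subspace which is $K_t$-positive for all $t\in[s,s']$ is said to be \emph{positive on $[s,s']$}. It suffices to check this at the two endpoints.

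\subsection{Gluing of positive subspaces}
\begin{lemma}\label{nocross}
If $K_t$ is invertible for all $t\in[0,1]$, then some maximal $K_0$-positive subspace is $K_1$-positive.
\end{lemma}
\begin{proof}
For small $\delta>0$ also the segment from $K_0$ to $K_1-\delta$ consists of invertible operators. Thus $Z=K_0^{-1}(K_1-\delta)$ has no spectrum in $(-\infty,0]$. Its principal square root $W$ satisfies $K_0W=W^*K_0$. Lemma~\ref{inertia} with $R=K_0$ and $X=\eps+iK_0W$ gives a maximal $K_0$-positive subspace $N$ which is invariant under $K_0^{-1}X$. For $x\in N$,
\[
 0\le K_0[K_0^{-1}Xx]=\big(K_1-\delta+i\eps(W-W^*)+\eps^2K_0^{-1}\big)[x].
\]
Hence $K_1\ge\delta/2$ on $N$ if $\eps$ is small.
\end{proof}

\begin{lemma}\label{glue}
Let $0<s<s'\le1$, let $N$ be positive on $[0,s]$, and let $N'$ be positive on $[s,s']$. Assume that $P_NK_s|_{N'}:N'\to N$ is a norm limit of surjective operators. Then there is a subspace $N''$ with $\dim N''=\dim N$ which is positive on $[0,s']$. If $K_0$ is invertible and $N$ is maximal $K_0$-positive, then so is $N''$.
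\end{lemma}
\begin{proof}
On the external sum $N\oplus N'$ write the form $K_t[x+x']$ as
\[
 \wh K_t=\begin{pmatrix}C_t&B_t\\ B_t^*&C_t'\end{pmatrix}.
\]
Choose $\delta>0$ such that $C_0,C_s,C'_s,C'_{s'}\ge2\delta$, and $e$ with $\|e\|\le\delta$ such that $B_s+e$ is surjective. After replacing $N'$ by the orthogonal complement of $\ker(B_s+e)$ in $N'$, this operator is invertible. Put $D=(C_0-\delta)/s$, $D'=(C'_{s'}-\delta)/(s'-s)$, and
\[
 K'_t=\begin{pmatrix}(s-t)D&B_t+e\\ B_t^*+e^*&(t-s)D'\end{pmatrix},\quad 0\le t\le s'.
\]
The identities
\[
 C_t-\delta-(s-t)D=\frac ts(C_s-\delta),\quad
 C'_t-\delta-(t-s)D'=\frac{s'-t}{s'-s}(C'_s-\delta)
\]
show that $K'_t\le\wh K_t$. Clearly $K'_s$ is invertible. For $t\ne s$ the real part of $\diag(I,-I)K'_t$ is $(s-t)\diag(D,D')$, which is uniformly definite, so $K'_t$ is invertible as well.

By Lemma~\ref{nocross} there is a maximal $K'_0$-positive subspace which is $K'_{s'}$-positive. It is complementary to the maximal $K'_0$-nonpositive subspace $\{0\}\oplus N'$, and hence it is the graph of a bounded operator $F:N\to N'$. The function $\theta\mapsto K'_0[\{x,\theta Fx\}]$ is concave. Therefore, for some $c>0$,
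\[
 K_0[x+\theta Fx]\ge c\|x\|^2\quad(0\le\theta\le1),\qquad K_{s'}[x+Fx]\ge c\|x\|^2,\quad x\in N.
\]
Thus $I+F$ is bounded below and $N''=(I+F)N$ is positive on $[0,s']$. If $K_0$ is invertible, the operators $E_0((0,\infty))(I+\theta F):N\to\ran E_0((0,\infty))$ are bounded below for all $\theta\in[0,1]$. Hence surjectivity passes from $\theta=0$ to $\theta=1$.
\end{proof}

A first consequence is the max-min principle of \cite{Karow}.

\begin{corollary}\label{karow}
If the space is finite-dimensional and $\nu_+(K_t)\ge d$ for all $t\in[0,1]$, then some $d$-dimensional subspace is positive on $[0,1]$.
\end{corollary}
\begin{proof}
By compactness $[0,1]$ can be divided into finitely many intervals, on each of which some $d$-dimensional subspace is positive. Square matrices are limits of invertible ones, so Lemma~\ref{glue} can be applied repeatedly.
\end{proof}

\subsection{A spectral flow criterion}
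Let $K_0$ be invertible. A pair $(\mu,\tau)$ with $\mu>0$ and $0<\tau\le1$ is called \emph{admissible} if $[0,\mu]\subset\rho(K_0)$ and $\mu\notin\sess(K_t)$ for $0\le t\le\tau$. The \emph{spectral flow} $\sfl_\mu(t)$, $0\le t\le\tau$, is the net number of eigenvalues of $K_s$ which enter $(\mu,\infty)$ as $s$ runs from $0$ to $t$; see \cite{Ph}. Precisely, $\sfl_\mu(0)=0$, and
\[
 \sfl_\mu(t)-\dim\ran E_t((\mu,\mu'))
\]
is constant on every $t$-interval on which $\mu'>\mu$ belongs to $\rho(K_t)$ and $[\mu,\mu']$ does not meet $\sess(K_t)$.

\begin{lemma}\label{index}
Let $(\mu,\tau)$ be admissible, let $0<\mu_0\le\mu$, and let $[\mu_0,\mu]\cap\sess(K_t)=\emptyset$ for $t\le\tau$. Let $N$ be maximal $K_0$-positive and $(K_t-\mu_0)$-positive for $t\le\tau$. Then
\[
 E_t((\mu,\infty))|_N:\ N\to\ran E_t((\mu,\infty)),\quad t\le\tau,
\]
is a Fredholm operator of index $-\sfl_\mu(t)$. If $\mu_0=\mu$, it is injective and $\sfl_\mu(t)\ge0$.
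\end{lemma}
\begin{proof}
The projection $E_t((\mu_0,\infty))$ is bounded below on $N$, and $E_t((\mu_0,\mu])$ has finite rank. Hence the operator is semi-Fredholm. On an interval as in the definition of $\sfl_\mu$ the projection $E_t((\mu',\infty))$ is norm continuous, so the corresponding operator with $\mu'$ in place of $\mu$ has constant index. The index in question is smaller than this one by $\dim\ran E_t((\mu,\mu'))$. At $t=0$ it is zero by maximality.
\end{proof}

\begin{theorem}\label{flow}
Let $K_0$ be invertible. Then the following statements are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item some maximal $K_0$-positive subspace is $K_1$-positive;
\item there is an admissible pair $(\mu,\tau)$ such that $\sfl_\mu(t)\ge0$ for $0\le t\le\tau$, and either $\tau=1$ or $\sess(K_\tau)\cap(0,\mu)\ne\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) Let $N$ be as in (i). Choose $\mu>0$ such that $[0,\mu]\subset\rho(K_0)$ and $K_t\ge3\mu$ on $N$ for all $t\in[0,1]$. If $(\mu,1)$ is admissible, Lemma~\ref{index} gives (ii) with $\tau=1$. Otherwise let $\tau_1>0$ be the first point with $\mu\in\sess(K_{\tau_1})$, and take $0<\tau<\tau_1$ with $\|K_\tau-K_{\tau_1}\|<\mu$. Then $\sess(K_\tau)$ meets $(0,2\mu)$. By Lemma~\ref{index}, $\sfl_\mu\ge0$ on $[0,\tau]$, and $E_\tau((\mu,\infty))N$ has finite codimension in $\ran E_\tau((\mu,\infty))$. It intersects $\ran E_\tau((\mu,2\mu])$ trivially, because $E_\tau((2\mu,\infty))$ is injective on $N$. So $E_\tau((\mu,2\mu])$ has finite rank, and $\sess(K_\tau)$ meets $(0,\mu)$.

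(ii) $\Rightarrow$ (i) \emph{Step 1.} By compactness there is $\mu_0\in(0,\mu)$ such that $[\mu_0,\mu]$ does not meet $\sess(K_t)$ for $t\le\tau$. Fix $h>0$ with $h\|K_1-K_0\|<\mu-\mu_0$. In this step positivity refers to the pencil $K_t-\mu_0$. Since $K_0-\mu_0$ and $K_0$ have the same positive spectral subspace, this does not affect the meaning of maximality. For each $s$ the subspace $N_s=\ran E_s((\mu,\infty))$ is positive on $[s,s+h]$, and $N_0$ is maximal.

Suppose that a maximal $N$ is positive on $[0,s]$, $0<s<\tau$. The adjoint of $B=P_N(K_s-\mu_0)|_{N_s}$ is $(K_s-\mu_0)E_s((\mu,\infty))|_N$. By Lemma~\ref{index}, $B$ is Fredholm of index $\sfl_\mu(s)\ge0$, and hence it is a limit of surjections. Lemma~\ref{glue} gives a maximal subspace which is positive on $[0,\min\{s+h,\tau\}]$. After finitely many steps one obtains a maximal $K_0$-positive $N$ with $K_t\ge\mu_0$ on $N$ for $t\le\tau$. If $\tau=1$ the proof is complete.

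\emph{Step 2.} Let $\tau<1$ and $\lambda\in\sess(K_\tau)\cap(0,\mu)$, so that $\lambda<\mu_0$. Take unit vectors $z_k\to0$ weakly with $(K_\tau-\lambda)z_k\to0$. For $t\le\tau$ let
\[
 \Pi_t=I-(P_NK_t|_N)^{-1}P_NK_t
\]
be the projection along $N$ onto $(K_tN)^\perp$, and put $\varphi_k(t)=K_t[\Pi_tz_k]$. The derivative of $\Pi_t$ maps into $N$, so $\varphi_k'(t)=(K_1-K_0)[\Pi_tz_k]$. By maximality $\varphi_k(0)\le0$. Writing $\Pi_\tau z_k=z_k+x_k$ with a bounded sequence $x_k\in N$, one gets
\[
 \varphi_k(\tau)\ge\lambda\|z_k+x_k\|^2+(\mu_0-\lambda)\|x_k\|^2+o(1)\ge c
\]
for some $c>0$ and all large $k$. Let $t_k$ be the first point with $\varphi_k(t_k)=c$; then $\varphi_k'(t_k)\ge0$. Along a subsequence $t_k\to s\le\tau$, and $s>0$ since the $\varphi_k'$ are uniformly bounded. The vectors $w_k=\Pi_sz_k$ tend weakly to zero and satisfy $K_s[w_k]\to c$ and $\liminf K_1[w_k]\ge c$.

Pass to a subsequence for which the sum over $k\ne l$ of the moduli of $(w_k,w_l)$, $(K_sw_k,w_l)$, and $(K_1w_k,w_l)$ is less than $c/4$, and for which $K_s[w_k]$ and $K_1[w_k]$ exceed $c/2$. Its closed span $N'$ is infinite-dimensional and positive on $[s,1]$. Moreover, $P_NK_s|_{N'}=0$, and this is a limit of surjections because $N$ is separable. Lemma~\ref{glue} now gives (i).
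\end{proof}

\section{Extensions preserving two gaps}\label{sec4}
Let $\Delta_j=(a_j,b_j)$, $j=1,2$, be gaps of $S$, with centers $c_j$, radii $r_j$, and boundary forms $G_j$. Put $K_t=(1-t)G_1+tG_2$. The corresponding objects for the gaps $\Delta_j^\eps$ are denoted by $G_j^\eps$ and $K_t^\eps$.

\subsection{Construction of selfadjoint boundary conditions}
The following lemma shows that selfadjointness costs nothing when only two gap forms are involved.

\begin{lemma}\label{selfadj}
Let $F_j$ be the gap form of a pair $L_j^-,L_j^+$, $j=1,2$. Let $N$ be a subspace complementary to $L_1^+$ which contains, for $j=1,2$, an $F_j$-positive subspace of finite codimension $k_j$. Then for each $\delta>0$ there is a selfadjoint relation $\Theta$ with $\nu_-((F_j+\delta)|\Theta)\le k_j$, $j=1,2$.
\end{lemma}
\begin{proof}
Since $\delta$ is arbitrary, invertible $\omega$-preserving changes of coordinates are allowed. Let $L_1^+=\cH\times\{0\}$, and write $L_2^+=\{\{(\sin B)h,(\cos B)h\}:h\in\cH\}$ with a bounded selfadjoint $B$. There are real Borel functions $B'$ of $B$, arbitrarily close to $B$, with $\cos B'$ invertible. The rotation of $\cH^2$ by the angle $B'-B$ preserves $\omega$, is close to the identity, and makes $L_2^+$ complementary to $L_1^+$. Applied to the pair $L_2^\pm$, it changes $F_2$ arbitrarily little and keeps the hypothesis. It is therefore enough to prove the statement with $\delta=0$ in the case
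\[
 L_1^+=\cH\times\{0\},\quad L_2^+=\{0\}\times\cH.
\]
Then $L_1^-=\{\{-\beta y,y\}:y\in\cH\}$ and $L_2^-=\gr\alpha$ with bounded selfadjoint $\alpha,\beta$, and
\[
 F_1[\{x,y\}]=\beta[y]+\RE(x,y),\quad F_2[\{x,y\}]=\alpha[x]-\RE(x,y).
\]

Write $N=\{\{Yy,y\}:y\in\cH\}$. After a small change of $Y$ the operator $R=\RE Y$ is invertible. By hypothesis, for small $\eps>0$,
\begin{equation}\label{twoind}
 \nu_-(\beta+R)\le k_1,\quad \nu_-\big((Y+\eps)^*\alpha(Y+\eps)-R\big)\le k_2.
\end{equation}
Let $N_+$ be the subspace given by Lemma~\ref{inertia} for $R$ and $X=\eps+i\IM Y$. The operator $I+R^{-1}X$ maps $N_+$ onto itself. Hence $Y+\eps=R(I+R^{-1}X)$ maps $N_+$ bijectively onto $U=RN_+$. Now $R\ge0$ on $N_+$ and $R\le0$ on $U^\perp$, so \eqref{twoind} gives
\[
 \nu_-(\beta|U^\perp)\le k_1,\quad \nu_-(\alpha|U)\le k_2.
\]
The relation $\Theta=U\times U^\perp$ is selfadjoint, and on it $F_1=\beta[y]$ and $F_2=\alpha[x]$.
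\end{proof}

\subsection{The case of finite deficiency indices}
Let $n<\infty$. For $0<t<1$ let $\pi(t)$ be the largest dimension of a subspace of $\cH^2$ on which $K_t\ge0$, and put
\[
 \kappa=n-\min_{0<t<1}\pi(t).
\]
These numbers do not depend on the boundary triplet. Observe that
\begin{equation}\label{pilim}
 \pi(t)=\min_{\eps}\nu_+(K_t^\eps)=\lim_{\eps\downarrow0}\nu_+(K_t^\eps).
\end{equation}
Indeed, by \eqref{mono} a subspace on which $K_t\ge0$ is $K_t^\eps$-positive. Conversely, a limit as $\eps\downarrow0$ of $d$-dimensional $K_t^\eps$-positive subspaces is nonnegative for every $K_t^{\eps'}$, and hence for $K_t$. Since $\nu_+(K_t^\eps)=n$ for small $t$, one has $0\le\kappa\le n$.

\begin{theorem}\label{finite}
Let $S$ have deficiency indices $(n,n)$, $n<\infty$, and gaps $\Delta_1,\Delta_2$. Let $k_1,k_2$ be nonnegative integers. Then the following statements are equivalent:
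\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item $S$ has a selfadjoint extension $A$ with $k_{\Delta_j}(A)\le k_j$, $j=1,2$;
\item $k_1+k_2\ge\kappa$.
\end{enumerate}
In particular, \eqref{main} holds for disjoint gaps, and some selfadjoint extension preserves both gaps if and only if $\pi(t)\ge n$ for all $t\in(0,1)$.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) Let $A=A_\Theta$. By \eqref{count}, both forms $G_j^{\eps/2}$ are nonnegative on a subspace of $\Theta$ of codimension at most $k_1+k_2$. Hence $\nu_+(K_t^\eps)\ge n-k_1-k_2$, and \eqref{pilim} gives (ii).

(ii) $\Rightarrow$ (i) It can be assumed that $k_1+k_2=\kappa$. Fix $0<\eps<1/2$. By \eqref{pilim}, $\nu_+(K_t^\eps)\ge n-\kappa$ for $0<t<1$, and this holds also for $t=0,1$. Corollary~\ref{karow} gives a subspace of dimension $n-\kappa$ which is positive for $G_1^\eps$ and $G_2^\eps$. For each $j$ enlarge it to a $G_j^\eps$-positive subspace of dimension $n-k_j$. The sum of these two subspaces has dimension at most $n$, so it lies in an $n$-dimensional subspace $N$. After an arbitrarily small movement $N$ satisfies all hypotheses of Lemma~\ref{selfadj} for $F_j=G_j^\eps$. That lemma and \eqref{mono} yield a selfadjoint $\Theta_\eps$ with
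\[
 \nu_-(G_j^{2\eps}|\Theta_\eps)\le k_j,\quad j=1,2.
\]
The selfadjoint relations in $\cH$ form a compact set. Let $\Theta$ be a limit point of $\Theta_\eps$ as $\eps\downarrow0$. By \eqref{mono} and the lower semicontinuity of $\nu_-$, one has $\nu_-(G_j^{\eps'}|\Theta)\le k_j$ for every $\eps'$. Now \eqref{count} gives $k_{\Delta_j}(A_\Theta)\le k_j$.
\end{proof}

For strict gaps the criterion is a finite computation. By \eqref{Gweyl}, $K_t$ is a $2n\times2n$ matrix pencil built from the four values $M(a_j),M(b_j)$, when these exist. The number $\pi(t)$ counts its nonnegative eigenvalues and can change only at the at most $2n$ zeros of $\det K_t$.

\begin{example}
Let $M(a_1)=-\eta J$, $M(b_1)=\eta J$, $M(a_2)=J$, and $M(b_2)=-J$, where $0<\eta<1$ and $J$ is an invertible Hermitian matrix. Then
\[
 2K_t[\{x,y\}]=\big(t-(1-t)\eta\big)J[x]+\big((1-t)/\eta-t\big)J^{-1}[y].
\]
Thus $\pi(t)=2\nu_+(J)$ if $\eta<t/(1-t)<1/\eta$, and $\pi(t)\ge n$ otherwise. Hence $\kappa=\max\{0,\nu_-(J)-\nu_+(J)\}$. An operator with $J=-1$ has no gap preserving extension, but its orthogonal sum with an operator with $J=1$ has one. For $\eta$ close to $1$ such operators exist by Proposition~\ref{realize} below.
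\end{example}

\subsection{The case of arbitrary deficiency indices}
\begin{theorem}\label{infinite}
Let $S$ have deficiency indices $(n,n)$, $n\le\infty$, and strict gaps $\Delta_1,\Delta_2$. Then the following statements are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item $S$ has a selfadjoint extension $A$ with $\overline\Delta_1\cup\overline\Delta_2\subset\rho(A)$;
\item there is a closed relation $T$, $S\subset T\subset S^*$, with $c_j\in\rho(T)$ and $\|(T-c_j)^{-1}\|<1/r_j$, $j=1,2$;
\item some maximal $G_1$-positive subspace is $G_2$-positive;
\item the pencil $K_t=(1-t)G_1+tG_2$ has an admissible pair $(\mu,\tau)$ such that $\sfl_\mu(t)\ge0$ for $0\le t\le\tau$, and either $\tau=1$ or $\sess(K_\tau)\cap(0,\mu)\ne\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) Take $T=A$.

(ii) $\Rightarrow$ (iii) The relation $T$ is $q_{\Delta_j}$-positive, so $\Gamma T$ is $G_j$-positive by Lemma~\ref{gapform}. Since $\ran(T-c_1)=\sH$, every proper enlargement of $T$ contains an element $\{f,c_1f\}\ne0$, on which $q_{\Delta_1}<0$. Hence $\Gamma T$ is maximal $G_1$-positive.

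(iii) $\Rightarrow$ (i) Let $N$ be as in (iii). Then $\Gamma^{-1}N$ is $q_{\Delta_j}$-positive, and this remains true for slightly larger concentric intervals $\Delta_j'$. These are strict gaps, and $N$ is positive for their boundary forms $F_j$. Since $F_1\le G_1$, it is maximal $F_1$-positive. Thus Lemma~\ref{selfadj} applies with $k_1=k_2=0$. For small $\delta$ the resulting $\Theta$ is $G_j$-positive by \eqref{mono}, and $A_\Theta$ satisfies (i).

(iii) $\Leftrightarrow$ (iv) This is Theorem~\ref{flow}.
\end{proof}

\subsection{Extensions in a larger space}
Let $\mathcal I$ be the set of $t\in[0,1]$ for which
\[
 (1-t)\frac{(\lambda-a_1)(\lambda-b_1)}{b_1-a_1}+t\,\frac{(\lambda-a_2)(\lambda-b_2)}{b_2-a_2}\ge0,\quad\lambda\in\dR.
\]
It is a closed subinterval of $(0,1)$, possibly empty, which depends only on the position of the gaps.

\begin{theorem}\label{exit}
Let $S$ be as in Theorem~\ref{finite}. Then $S$ has a selfadjoint extension in some space $\sH\oplus\sH'$ which preserves both gaps if and only if $\pi(t)\ge n$ for all $t\in(0,1)\setminus\mathcal I$. In this case the least possible dimension of $\sH'$ is $\kappa$.
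\end{theorem}
\begin{proof}
The extensions in question are those of $S'=S\oplus\{\{0,0\}\}$ in $\sH\oplus\sH'$. A boundary triplet for $S'$ is given by $\Gamma$ on $S^*$ and the identity on $(\sH')^2$. The pencil of $S'$ is then $K_t\oplus(q_t\otimes I_{\sH'})$, where $q_t$ is the real $2\times2$ matrix of $(1-t)q_{\Delta_1}+tq_{\Delta_2}$. It is nonnegative for $t\in\mathcal I$. Otherwise it has one positive and one negative eigenvalue.

Let $d=\dim\sH'<\infty$. By \eqref{pilim} the function $\pi$ of $S'$ equals $\pi(t)+2d$ on $\mathcal I$ and $\pi(t)+d$ elsewhere. The deficiency indices of $S'$ equal $n+d$. By Theorem~\ref{finite} a gap preserving extension exists if and only if $\pi\ge n$ outside $\mathcal I$ and $d\ge\kappa$.

It remains to prove necessity for $d=\infty$. Let $\tau\in(0,1)\setminus\mathcal I$. By symmetry assume that $[0,\tau]\cap\mathcal I=\emptyset$. For small $\eps$ the matrices $q_t^\eps$ belonging to the gaps $\Delta_j^\eps$ are invertible for $t\le\tau$. Theorem~\ref{infinite}, applied to $S'$ and $\Delta_j^\eps$, gives a maximal subspace which is positive on $[0,1]$. Apply Lemma~\ref{index} with a small $\mu_0=\mu$. The summand $q_t^\eps\otimes I$ does not contribute to the spectral flow, and so $\nu_+(K_\tau^\eps)\ge n$. Hence $\pi(\tau)\ge n$ by \eqref{pilim}.
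\end{proof}

\section{Extensions preserving three gaps}\label{sec5}
In this section $\Delta_j=(a_j,b_j)$, $j=1,2,3$, are fixed intervals with pairwise disjoint closures. Let $\cP$ be a finite set of polynomials in noncommuting variables $x_1,\dots,x_g$. For a Hilbert space $\cX\neq\{0\}$ put
\[
 Z_\cP(\cX)=\{\,X=(X_1,\dots,X_g)\in B(\cX)^g:\ \|X_i\|\le1,\ p(X)=0\text{ for all }p\in\cP\,\},
\]
with the norm topology. The matrices constructed below do not depend on $\cX$. When they act on a space tensored with $\cX$, the factor $I_\cX$ is omitted.

\subsection{Polynomial equations as boundary conditions}
\begin{lemma}\label{quiver}
There are a finite-dimensional space $\cE$ and matrices $D=D^*$, $Y$, and $H=H^*$ on $\cE$, with $H$ invertible, such that for every $\cX$ the set of maximal $H$-nonnegative subspaces $W\subset\cE\otimes\cX$ which are invariant under $D$ and $Y$ is homeomorphic to $Z_\cP(\cX)$.
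\end{lemma}
\begin{proof}
Let $d\ge1$ bound the degrees of the polynomials, and let $\cW$ be the set of words of length at most $d$, including the empty word $1$. Write $p=\sum_wp_ww$. Put
\[
 \cE=\cE_1\oplus\bigoplus_{v\in\cW\setminus\{1\}}\cE_v\oplus\cE_*,\quad
 \cE_1=\dC^{\cW},\quad\cE_v=\dC^2,\quad\cE_*=\dC^{\cP}.
\]
Let $D$ act on the summands as distinct integers. Let $H$ be block diagonal, with the forms $|\cW||\xi_1|^2-\sum_{w\ne1}|\xi_w|^2$ on $\cE_1$, $|\zeta_1|^2-|\zeta_2|^2$ on $\cE_v$, and $-\|\cdot\|^2$ on $\cE_*$. The nonzero blocks of $Y$ are
\begin{align*}
 \cE_1\to\cE_{x_iw}:&\quad\xi\mapsto(\xi_w,\xi_{x_iw}),\\
 \cE_1\to\cE_*:&\quad\xi\mapsto\big(\textstyle\sum_wp_w\xi_w\big)_{p\in\cP},\\
 \cE_{x_i}\to\cE_{x_iw}:&\quad\text{the identity, for }w\ne1.
\end{align*}
A $D$-invariant subspace $W$ is the sum of its components in the summands. It is maximal nonnegative precisely when $W_*=\{0\}$, each $W_v$, $v\ne1$, is the graph of a contraction $X_v$, and
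\[
 W_1=\{(\Xi_wh)_{w\in\cW}:h\in\cX\},\quad\Xi_1=I,\quad\textstyle\sum_{w\ne1}\Xi_w^*\Xi_w\le|\cW|.
\]
Put $X_i=X_{x_i}$. Invariance under $Y$ means that $X_{x_iw}=X_i$, $\Xi_{x_iw}=X_i\Xi_w$, and $\sum_wp_w\Xi_w=0$. Equivalently, $X_{x_iw}=X_i$, $\Xi_w=w(X)$, and $X\in Z_\cP(\cX)$; the bound on the $\Xi_w$ is then automatic. The correspondence $X\leftrightarrow W$ is clearly bicontinuous.
\end{proof}

On $\cF=\cE^2$ define the Hermitian matrices
\[
 \alpha=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\quad
 \beta=\begin{pmatrix}0&D+i\\ D-i&0\end{pmatrix},\quad
 C_1=\begin{pmatrix}0&0\\0&H\end{pmatrix},\quad
 C_2=\begin{pmatrix}0&Y^*\\ Y&-H^{-1}\end{pmatrix}.
\]

\begin{lemma}\label{fourforms}
A subspace $U\subset\cF\otimes\cX$ satisfies
\begin{equation}\label{Ucond}
 \alpha=0\text{ and }C_2\ge0\text{ on }U,\qquad\beta=0\text{ and }C_1\ge0\text{ on }U^\perp,
\end{equation}
in the sense of forms, if and only if $U=W\oplus W^\perp$ with $W$ as in Lemma~\ref{quiver}.
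\end{lemma}
\begin{proof}
The conditions on $\alpha$ and $\beta$ say that $\alpha U\subset U^\perp$ and $\beta U^\perp\subset U$. Then $U$ is invariant under $\beta\alpha=\diag(D+i,D-i)$, and hence under its spectral projections. So $U=W\oplus W'$ with $D$-invariant $W$ and $W'$. The first inclusion gives $W'\subset W^\perp$, and the second gives $W^\perp=(D-i)W^\perp\subset W'$. Conversely, both inclusions hold for $U=W\oplus W^\perp$ if $DW\subset W$.

For such a $U$ one has $C_2[\{w,w'\}]=2\RE(Yw,w')-H^{-1}[w']$. This is nonnegative on $U$ if and only if $YW\subset W$ and $H^{-1}\le0$ on $W^\perp$. The last condition means that $H\le0$ on $(HW)^\perp$. Finally, $C_1\ge0$ on $U^\perp=W^\perp\oplus W$ means that $H\ge0$ on $W$.
\end{proof}

Now let $\cH=\cF^2$ and define on it
\[
 J_0=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\quad
 J=\begin{pmatrix}\delta\alpha&I\\ I&\delta\beta\end{pmatrix},\quad
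 T=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
 C=\begin{pmatrix}C_1&0\\0&C_2\end{pmatrix}.
\]
Here $\delta>0$ is so small that $\|J-J_0\|<1/2$, and hence $\|J^{-1}-J_0\|<1$. With $\eta=1-\delta$ consider three pairs of complementary selfadjoint relations in $\cH$:
\begin{gather*}
 L_1^\pm=\gr(\pm\eta J),\qquad L_2^\pm=\gr(\mp J),\\
 L_3^-=\{\{(-\delta C_1h,k),(h,0)\}:h,k\in\cF\},\quad
 L_3^+=\{\{(h,\delta C_2k),(0,k)\}:h,k\in\cF\}.
\end{gather*}
By \eqref{Gweyl} and a direct calculation, their gap forms at $\{x,y\}$ are
\[
 F_1=\frac{J^{-1}[y]-\eta^2J[x]}{2\eta},\quad
 F_2=\frac{J[x]-J^{-1}[y]}{2},\quad
 F_3=\RE(Tx,y)+\delta C[y].
\]

\begin{proposition}\label{threeforms}
The forms $F_1,F_2,F_3$ are all nonnegative on a selfadjoint relation $\Theta$ in $\cH\otimes\cX$ if and only if $\Theta=N\times N^\perp$, where $N=U\oplus U^\perp$ and $U$ satisfies \eqref{Ucond}.
\end{proposition}
\begin{proof}
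Let the three forms be nonnegative on $\Theta$. Then
\[
 \eta^2J[x]\le J^{-1}[y]\le J[x],\quad\{x,y\}\in\Theta.
\]
Since $0<\eta<1$, the numbers $J[x]$ and $J^{-1}[y]$ are nonnegative and vanish simultaneously. Let $N=\ker\Theta$, so that $N^\perp$ is the closure of $\ran\Theta$. Then $J=0$ on $N$ and $J^{-1}\ge0$ on $N^\perp$.

The nonnegative form $F_3$ vanishes on $N\times\{0\}\subset\Theta$. By the Cauchy--Schwarz inequality $(Tx,y)=0$ for $x\in N$ and $y\in\ran\Theta$. Thus $TN\subset N$, that is, $N=U\oplus U'$. The vanishing of $J$ on $N$ means that $\alpha=0$ on $U$, $\beta=0$ on $U'$, and $U\perp U'$. If $z\ne0$ were orthogonal to $U+U'$, then $y=(z,-z)$ would belong to $N^\perp$ and satisfy $J_0[y]=-\|y\|^2$. This would give $J^{-1}[y]<0$. Hence $U'=U^\perp$.

It follows that $J_0$ maps $N$ unitarily onto $N^\perp$. Since $JN\subset N^\perp$ and $\|J-J_0\|<1$, also $JN=N^\perp$. Therefore $J^{-1}=0$ on $N^\perp$, and consequently $J=0$ on $\dom\Theta\supset N$. By polarization $\dom\Theta$ is orthogonal to $JN=N^\perp$. Thus $\Theta\subset N\times N^\perp$, and equality holds by selfadjointness. On this relation $F_3=\delta C[y]$ with $y\in N^\perp=U^\perp\oplus U$, which gives the remaining conditions in \eqref{Ucond}.

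Conversely, if $U$ satisfies \eqref{Ucond}, then as above $JN=N^\perp$ and $TN=N$. Hence $F_1=F_2=0$ and $F_3=\delta C[y]\ge0$ on $N\times N^\perp$.
\end{proof}

\subsection{Realization by Weyl functions}
For $\delta=0$ the six relations are simultaneously diagonal in suitable coordinates. Indeed, with $P_\pm=(I\pm J_0)/2$ the unitary map
\[
 \Psi\{x,y\}=\{P_+x-P_-y,\ P_-x+P_+y\}
\]
preserves $\omega$. Using $TP_\pm=P_\mp T$ one finds that for $\delta=0$
\[
 \Psi L_j^\pm=\gr(\pm T_j),\qquad T_1=I,\quad T_2=-I,\quad T_3=T.
\]
Hence for small $\delta>0$ there are Hermitian matrices $M_j^\pm$ with
\begin{equation}\label{near}
 \Psi L_j^\pm=\gr M_j^\pm,\qquad\|M_j^\pm\mp T_j\|\le c\,\delta\,(1+\|\beta\|+\|C\|),
\end{equation}
where $c$ is an absolute constant. The next result shows that such data come from a symmetric operator, wherever the three intervals are located.

\begin{proposition}\label{realize}
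There is $\eps_*>0$, depending only on $\Delta_1,\Delta_2,\Delta_3$, with the following property. Let $T_j$ be diagonal $n\times n$ matrices with diagonal entries $\pm1$, and let $M_j^\pm$ be Hermitian matrices with $\|M_j^\pm\mp T_j\|<\eps_*$. Then there is a symmetric operator $S$ with strict gaps $\Delta_1,\Delta_2,\Delta_3$ whose Weyl function satisfies
\[
 M(a_j)=M_j^-,\quad M(b_j)=M_j^+,\quad j=1,2,3.
\]
It can be arranged either that $M$ is rational or that $S$ is densely defined.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $\sigma\in\{\pm1\}^3$. Label $a_j$ with the sign $-\sigma_j$ and $b_j$ with $\sigma_j$. Add labelled points outside the closed intervals so that the labels alternate, begin with $-$, end with $+$, and each occurs $\ell\ge6$ times. Let $p_\pm$ be the monic polynomials whose zeros are the points labelled $\pm$. By interlacing $h=p_+/p_-$ is a Nevanlinna function, and so is
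\[
 m_\sigma=\frac{1+2h}{1-2h}=\frac{p_-+2p_+}{d_\sigma},\quad d_\sigma=p_--2p_+.
\]
It has $\ell$ simple real poles, and $m_\sigma(a_j)=-\sigma_j$, $m_\sigma(b_j)=\sigma_j$. On $\Delta_j$ the function $h$ increases from $-\infty$ to $0$ if $\sigma_j=1$, and from $0$ to $\infty$ if $\sigma_j=-1$. Thus $m_\sigma$ has no pole in $\Delta_j$ in the first case and exactly one in the second.

\emph{Step 2.} Fix points $y_1<\dots<y_7$ to the right of all the points and poles of Step 1, for all eight choices of $\sigma$. Let
\[
 \phi(z)=\sum_{k=1}^6\frac1{y_k-z}\quad\text{or}\quad\phi(z)=\sum_{k=1}^6\frac1{y_k-z}-\sqrt{y_7-z}.
\]
Let $Q_\sigma$ be the real polynomial of degree at most five which agrees with $\phi\,d_\sigma$ at the six endpoints. For a fixed small $\theta>0$ the functions
\[
 \widetilde m_\sigma=m_\sigma+\theta(\phi-Q_\sigma/d_\sigma)
\]
are Nevanlinna functions, because the term $\theta Q_\sigma/d_\sigma$ only changes the residues of $m_\sigma$ slightly. They have the same endpoint values and the same poles in the $\Delta_j$ as $m_\sigma$, and the residue $-\theta$ at $y_1,\dots,y_6$.

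\emph{Step 3.} Let $M_0$ be the diagonal matrix function with entries $\widetilde m_\sigma$, where $\sigma$ runs through the triples of corresponding diagonal entries of $T_1,T_2,T_3$. Put
\[
 M(z)=M_0(z)+Q(z)\prod_{k=1}^6(z-y_k)^{-1},
\]
where $Q$ is the Hermitian matrix polynomial of degree at most five for which $M$ takes the six prescribed values. The coefficients of $Q$ have norm $O(\eps_*)$, uniformly in $n$. For small $\eps_*<1$ the residues of $M$ at $y_1,\dots,y_6$ are therefore negative definite, and $M$ is a Nevanlinna function with invertible $\IM M(i)$. Realize it as in Section~\ref{sec22}. Counting the poles in $\Delta_j$ gives
\[
 k_{\Delta_j}(A_0)=\nu_-(T_j)=\nu_-(M_j^+-M_j^-),
\]
and $M_j^+-M_j^-$ is invertible. By Lemma~\ref{converse} each $\Delta_j$ is a strict gap. The first choice of $\phi$ makes $M$ rational, and the second makes $S$ densely defined.
\end{proof}

\subsection{Universality and undecidability}
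\begin{theorem}\label{universal}
Let $\Delta_1,\Delta_2,\Delta_3$ be bounded open intervals with pairwise disjoint closures, and let $\cP$ be a finite set of noncommutative polynomials. Then there is a closed symmetric operator $S$ with finite equal deficiency indices and strict gaps $\Delta_1,\Delta_2,\Delta_3$ such that, for every $\cX$, the set of selfadjoint extensions of $S\otimes I_\cX$ preserving the three gaps is homeomorphic to $Z_\cP(\cX)$. The operator $S$ can be chosen either densely defined or with a rational Weyl function.
\end{theorem}
\begin{proof}
Choose $\delta$ so small that Proposition~\ref{realize} applies to the matrices in \eqref{near}, and let $S$ be the resulting operator. Then $S\otimes I_\cX$ has the same strict gaps and the Weyl function $M\otimes I_\cX$. By Lemma~\ref{gapform} the boundary form of $\Delta_j$ is $F_j\circ\Psi^{-1}$. Hence $A_{\Psi\Theta}$ preserves the three gaps if and only if $F_1,F_2,F_3\ge0$ on $\Theta$. Now combine Proposition~\ref{threeforms} with Lemmas~\ref{fourforms} and~\ref{quiver}.
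\end{proof}

\begin{remark}\label{effective}
Let the endpoints of the intervals be fixed rational numbers. The auxiliary points and the number $\theta$ in Proposition~\ref{realize} can then be chosen rational once and for all. If $\cP$ has coefficients in $\mathbb Q(i)$, the construction produces a rational Weyl function with coefficients in $\mathbb Q(i)$. It involves only norm estimates, matrix inversion, and Lagrange interpolation. For polynomials of degree at most two it runs in polynomial time.
\end{remark}

\begin{corollary}\label{shapes}
Let $\Delta_1,\Delta_2,\Delta_3$ be as in Theorem~\ref{universal}.
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item Every compact real algebraic set is homeomorphic to the set of gap preserving selfadjoint extensions of a densely defined operator with these gaps and finite deficiency indices.
\item For each $k\ge1$ there is such an operator $S$ for which $S\otimes I_{\dC^d}$ has a gap preserving selfadjoint extension if and only if $k$ divides $d$.
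\end{enumerate}
\end{corollary}
\begin{proof}
(i) After scaling, the set lies in $[-1,1]^g$. Add to its equations the relations $u_ju_j'=1$ and $u_j(x_j+2i)=x_j-2i$ with new variables $u_j,u_j'$. For complex numbers of modulus at most one they say that $x_j$ is real, and they determine $u_j$ and $u_j'$. Apply Theorem~\ref{universal} with $\cX=\dC$.

(ii) Use the relations $e_{ij}e_{lm}=\delta_{jl}e_{im}$ and $\sum_ie_{ii}=1$ of $k\times k$ matrix units.
\end{proof}

For two gaps, \eqref{pilim} shows that $\kappa$ is multiplied by $d$ when $S$ is replaced by $S\otimes I_{\dC^d}$. Thus (ii) already rules out a criterion of the type of Theorem~\ref{finite} for three gaps. The last result rules out algorithmic criteria.

\begin{corollary}\label{undec}
Fix three intervals with rational endpoints and pairwise disjoint closures. Consider operators $S$ with these gaps, given by a rational Weyl function with coefficients in $\mathbb Q(i)$.
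\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item It is NP-hard to decide whether $S$ has a gap preserving selfadjoint extension.
\item It is undecidable whether $S\otimes I_{\ell^2}$ has one.
\item It is undecidable whether $S\otimes I_{\dC^d}$ has one for some finite $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The subset sum problem is the solvability over $\dC$ of $x_j^2=x_j$ and $\sum_jc_jx_j=c_0$ with given integers $c_j$. Apply Theorem~\ref{universal} and Remark~\ref{effective}.

(ii), (iii) Let $\mathsf G$ be a finitely presented group with generators $u_1,\dots,u_g$. Let $\cP$ consist of the relations $u_ju_j'=u_j'u_j=1$, the defining relations of $\mathsf G$ with $u_j'$ in place of $u_j^{-1}$, and
\begin{equation}\label{nontriv}
 \sum_{j=1}^g\sum_{k=1}^2v_{jk}'(1-u_j)v_{jk}=1
\end{equation}
with new variables $v_{jk},v'_{jk}$. A point of $Z_\cP(\cX)$ gives a nontrivial unitary representation of $\mathsf G$ on $\cX$.

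Conversely, let $\mathsf G$ act on $\cX$ by a multiple of the regular representation of a nontrivial quotient, and choose $j$ with $u_j\ne I$. Then $u_j$ generates a multiple of the regular representation of a nontrivial cyclic group. Its spectral subspace $\cX_0$ for $\{z:|1-z|\ge1\}$ satisfies $2\dim\cX_0\ge\dim\cX$. Indeed, for $m\ge2$ only $2\lceil m/6\rceil-1\le m/2$ of the $m$-th roots of unity lie outside this set, and $\cX_0$ is infinite-dimensional if $\cX$ is. Split $\cX=\cX_1\oplus\cX_2$ with $\dim\cX_k\le\dim\cX_0$. Let $v_{jk}$ be a partial isometry with initial space $\cX_k$ and range in $\cX_0$, and put
\[
 v'_{jk}=v_{jk}^*\big((I-u_j)|_{\cX_0}\big)^{-1}P_{\cX_0}.
\]
These are contractions, and \eqref{nontriv} holds when the other new variables are zero.

Hence $Z_\cP(\ell^2)\ne\emptyset$ if and only if $\mathsf G$ is nontrivial. Finitely generated linear groups are residually finite by Mal'cev's theorem, so $Z_\cP(\dC^d)\ne\emptyset$ for some $d$ if and only if $\mathsf G$ has a nontrivial finite quotient. No algorithm decides from a finite presentation whether $\mathsf G$ is trivial, by the Adian--Rabin theorem \cite{Rabin}, or whether it has a nontrivial finite quotient, by \cite{BW}.
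\end{proof}

\end{document}
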